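\documentclass{article}
\usepackage{amsthm,amssymb,amsmath}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\renewcommand\leq\leqslant
\renewcommand\geq\geqslant
\newcommand\N{{\mathbb N}_0}
\newcommand\Z{{\mathbb Z}}

\title{A Short Proof of the Structure Theorem for Numerical Semigroups with a High Ordinarization Number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The ordinarization number of a numerical semigroup of genus $g$ counts its elements between $1$ and $g$. Bras-Amor\'os described all the semigroups for which this number is at least $\frac{g+2}{3}$ and identified them with the semigroups that have many intervals of gaps. Her proof depends on Fre{\u\i}man's $3k-4$ theorem.

We prove both results, in the same range, without appealing to any addition theorem. The main step is a short induction in which the set of the first non-gaps is cut in two at a point determined by the largest integer missing from its sumset.
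\end{abstract}

\section{Introduction}

A numerical semigroup is an additive submonoid $\Lambda$ of $\N=\{0,1,2,\dots\}$ that omits only finitely many elements. These are its {\em gaps}, their number $g$ is its {\em genus}, and the largest one is its {\em Frobenius number} $F$. The elements of $\Lambda$ are the {\em non-gaps}, and the least positive one is the {\em multiplicity} $m$. We call $\Lambda$ {\em ordinary} when its gaps are $1,\dots,g$. Otherwise $(\Lambda\cup\{F\})\setminus\{m\}$ is another numerical semigroup of genus $g$, the {\em ordinarization transform} of $\Lambda$. The number of transforms needed to reach the ordinary semigroup is the {\em ordinarization number} $r$ of $\Lambda$.

Bras-Amor\'os introduced the transform in \cite{Bras} as a tool for counting semigroups by genus; see \cite{CK} for later work on it. Her main result \cite[Theorem 13]{Bras} parametrizes the semigroups with $r\geq\frac{g+2}{3}$ and shows that their number depends only on $\lfloor\frac g2\rfloor-r$. From it she derived a description of the semigroups with many intervals of gaps \cite[Section 4]{Bras}.

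The difficulty lies in showing that such a semigroup has no odd element up to $g$. In \cite{Bras} the non-gaps up to $g$ are placed in a short arithmetic progression by Fre{\u\i}man's $3k-4$ theorem \cite{Freiman,Nathanson}, and a further induction excludes the common difference $1$. Torres \cite[Section 2]{Torres} had earlier obtained closely related results on $\gamma$-hyperelliptic semigroups, also from Fre{\u\i}man's theorem, and had sketched a second route through addition theorems for residue classes. Bernardini and Torres \cite{BT} recovered the parametrization for semigroups with few even gaps, taking the number of even gaps as given in place of the ordinarization number. As for Fre{\u\i}man's theorem, it is usually proved either from Kneser's theorem \cite{LS} or by an induction with several cases and subcases, according to how the $i$th element of the set compares with $2i$ \cite[Chapter 1]{Nathanson}.

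Here we prove directly the one sumset inequality that is needed (Lemma~\ref{lemma:sums}). The inequality itself is known: it is the case of Fre{\u\i}man's theorem behind \cite[Corollary 2.6]{Torres}. Pairing $x$ with $h-x$, splitting the set, and finding new sums by congruences are all devices of the classical induction. Our contribution is the choice of the cut, at the largest missing sum. For an initial segment of a semigroup below its Frobenius number this cut always exists, and its lower part is again such a segment. So the induction needs no discussion of the length or the density of the set.

Section~2 contains this argument. Sections~3 and~4 deduce the two theorems of Bras-Amor\'os. The parametrization there is hers, and we verify it by counting even gaps, as in \cite{Torres,BT}. No result from the literature is assumed.

\section{Sums of the first non-gaps}

We write $[p,q]$ for the set of integers $x$ with $p\leq x\leq q$, and $X+Y$ for $\{x+y:x\in X,\ y\in Y\}$.

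\subsection{Two counting facts}

Both facts are well known; the first one is \cite[Lemma 1]{Bras}.

\begin{lemma}
\label{lemma:count}
A numerical semigroup $\Lambda$ of genus $g$ has ordinarization number $\#(\Lambda\cap[1,g])$. This is also the number of its gaps larger than $g$.
\end{lemma}

\begin{proof}
The two counts agree because there are $g$ gaps in all, and they vanish exactly when $\Lambda$ is ordinary. If they do not vanish, then $m\leq g<F$, so the transform lowers them by one.
\end{proof}

\begin{lemma}
\label{lemma:half}
Let $X\subseteq\Z$ and let $p\leq q$ be integers with $p+q\notin X+X$. Then at most half of the elements of $[p,q]$ lie in $X$. In particular, the $i$th gap of a numerical semigroup is at most $2i-1$.
\end{lemma}

\begin{proof}
The map $x\mapsto p+q-x$ sends $[p,q]\cap X$ injectively into $[p,q]\setminus X$. If $h$ is the $i$th gap of a semigroup, it follows that the $i$ gaps in $[0,h]$ fill at least half of this interval, so $h+1\leq 2i$.
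\end{proof}

\subsection{Cutting at the largest missing sum}

\begin{lemma}
\label{lemma:sums}
Let $a$ be a non-gap of a numerical semigroup $\Lambda$, smaller than its Frobenius number, and let $A=\Lambda\cap[0,a]$. If $\gcd(A)=1$, then
$$\#(A+A)\geq 3\#A-3.$$
\end{lemma}

\begin{proof}
We use induction on $a$, which is positive since $\gcd(A)=1$. Let $h$ be the largest integer below $2a$ that is not in $A+A$. Then $h>a$, for otherwise $\Lambda$ would contain $[a,2a]$ and hence every integer from $a$ on. So $c=h-a$ satisfies $0<c<a$ and $c\notin A$, and it cuts $A$ into two non-empty parts
$$L=A\cap[0,c],\qquad U=A\cap[c,a].$$
Put $\ell=\max(L)$. Since $\ell+a<h$, the sets
$$[h+1,2a],\qquad \ell+U,\qquad M=(L+A)\setminus(\ell+U)$$
are disjoint subsets of $A+A$. The first has $a-c\geq 2\#U-1$ elements, by Lemma~\ref{lemma:half} applied to $A$ and $[c,a]$. The second has $\#U$ elements. It remains to show that $\#M\geq 3\#L-2$. Note that $L+L\subseteq M$.

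Suppose that $\gcd(L)=1$. As $L=\Lambda\cap[0,\ell]$, the induction hypothesis gives $\#(L+L)\geq3\#L-3$, and we need one more element of $M$. Let $u=\min(U)$ and work modulo $u-\ell$, which is at least $2$ because $\ell<c<u$. Since $0\in L$ and $\gcd(L)=1$, some $x\in L$ has $x\not\equiv\ell$; take the largest one. Then $x+u<\ell+u$, so $x+u\in M$. If $x+u=y+z$ with $y,z\in L$, then $y,z>x$, so $y\equiv z\equiv\ell\equiv u$ and hence $x\equiv\ell$, a contradiction. Thus $x+u\notin L+L$.

Suppose now that $d=\gcd(L)\neq1$. This includes $L=\{0\}$, with $d=0$, and needs no induction. The set $L\cup(\ell+L)\subseteq M$ consists of $2\#L-1$ elements of $d\Z$. Let $v$ be the least element of $U$ outside $d\Z$, which exists since $\gcd(A)=1$. Then $\ell+v$ is the least element of $\ell+U$ outside $d\Z$. The $\#L-1$ sums $x+v$ with $x\in L\setminus\{\ell\}$ are smaller than $\ell+v$ and lie outside $d\Z$, so they are further elements of $M$. Again $\#M\geq3\#L-2$.
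\end{proof}

As an example, take the semigroup generated by $6$ and $7$, with $A=\{0,6,7,12,13,14\}$. Here $h=23$, $c=9$, $L=\{0,6,7\}$ and $U=\{12,13,14\}$. The proof finds the five sums in $[24,28]$, the three in $7+U$, the six in $L+L$, and $x+u=6+12$. These are all $15$ elements of $A+A$.

\section{Semigroups with a high ordinarization number}

\begin{corollary}
\label{cor:even}
If a numerical semigroup $\Lambda$ has genus $g$ and ordinarization number $r\geq\frac{g+2}{3}$, then $\Lambda\cap[0,g]$ contains only even numbers. In particular, $r\leq\lfloor\frac g2\rfloor$.
\end{corollary}

\begin{proof}
Let $A=\Lambda\cap[0,g]$. By Lemma~\ref{lemma:count}, $\#A=r+1\geq2$ and $F>g$. By Lemma~\ref{lemma:half}, all gaps are below $2g$, so
$$\#(A+A)\leq\#(\Lambda\cap[0,2g])=g+1<3r=3\#A-3.$$
Hence $\gcd(A)\neq1$ by Lemma~\ref{lemma:sums}. Since $r\gcd(A)\leq\max(A)\leq g<3r$, we get $\gcd(A)=2$.
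\end{proof}

The bound on $r$ cannot be lowered. For $r\geq2$, the semigroup $\{0\}\cup[2r,3r-1]\cup(4r+\N)$ has genus $g=3r-1$ and ordinarization number $r$, and it contains $2r+1\leq g$.

Let $\Omega$ be a numerical semigroup. Following \cite{Bras}, a finite non-empty set $B\subset\N$ is {\em $\Omega$-closed} if $b+j\in B$ whenever $b\in B$, $j\in\Omega$ and $b+j\leq\max(B)$. Translating $B$ does not affect this property. Let $C(\Omega,i)$ be the family of $\Omega$-closed sets with $i$ elements and minimum $0$.

\begin{theorem}[Bras-Amor\'os]
\label{theorem:structure}
Let $g,r\in\N$ satisfy $\frac{g+2}{3}\leq r\leq\lfloor\frac g2\rfloor$, and put $\omega=\lfloor\frac g2\rfloor-r$. To each numerical semigroup $\Omega$ of genus $\omega$ and each $B\in C(\Omega,\omega+1)$ associate the set
$$\Lambda(\Omega,B)=\{2j:j\in\Omega\}\cup\{2b-2\max(B)+2g+1:b\in B\}\cup(2g+\N).$$
\begin{enumerate}
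\item Each $\Lambda(\Omega,B)$ is a numerical semigroup with genus $g$ and ordinarization number $r$.
\item Each numerical semigroup with genus $g$ and ordinarization number $r$ equals $\Lambda(\Omega,B)$ for exactly one such pair $(\Omega,B)$.
\item There are $\sum_\Omega\#C(\Omega,\omega+1)$ of these semigroups, where $\Omega$ runs over the numerical semigroups of genus $\omega$. This is a function of $\omega$ alone.
\end{enumerate}
\end{theorem}

\begin{proof}
From $2r>\lfloor\frac g2\rfloor=r+\omega$ we get $r>\omega$, and so
\begin{equation}
\label{eq:small}
2\omega+1\leq\left\lfloor\frac g2\right\rfloor.
\end{equation}

\begin{enumerate}
\item
Write $\Lambda=\Lambda(\Omega,B)$. The gaps of $\Omega$ are at most $2\omega-1<\frac g2$, by Lemma~\ref{lemma:half} and \eqref{eq:small}. So the even elements of $\N\setminus\Lambda$ are precisely their doubles, and
\begin{equation}
\label{eq:even}
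\N\setminus\Lambda\text{ has exactly $\omega$ even elements, all of them in }[2,g-1].
\end{equation}
Since $0\in B$, each element of $[0,\max(B)]$ is in $B$ or is a gap of $\Omega$. Thus $\max(B)\leq2\omega$. As $2g+1-4\omega>g$ by \eqref{eq:small},
\begin{equation}
\label{eq:odd}
\text{every odd element of $\Lambda$ is larger than $g$.}
\end{equation}

To check closure under addition we need only consider sums below $2g$. By \eqref{eq:odd}, at most one summand is odd. If none is, the sum lies in $\Lambda$ because $\Omega$ is a semigroup. If one is, the sum lies in $\Lambda$ because $B$ is $\Omega$-closed.

Exactly $\omega+1$ of the $g+1$ odd numbers in $[1,2g+1]$ belong to $\Lambda$. So there are $g-\omega$ odd gaps, and the genus is $g$ by \eqref{eq:even}. By \eqref{eq:even}, \eqref{eq:odd} and Lemma~\ref{lemma:count}, the ordinarization number is $\lfloor\frac g2\rfloor-\omega=r$.

\item
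Let $\Lambda$ have genus $g$ and ordinarization number $r$, and set
$$\Omega=\{j\in\N:2j\in\Lambda\},\qquad E=\{e\in[0,g]:2e+1\in\Lambda\}.$$
By Lemma~\ref{lemma:count} and Corollary~\ref{cor:even}, the numerical semigroup $\Omega$ has $r$ non-gaps, and so $\omega$ gaps, in $[1,\lfloor\frac g2\rfloor]$. It has no others, since by Lemma~\ref{lemma:half} and \eqref{eq:small} its $(\omega+1)$st gap would lie in the same interval. Therefore $\Omega$ has genus $\omega$ and $\Lambda$ has $g-\omega$ odd gaps. All gaps of $\Lambda$ are below $2g$, so $\#E=\omega+1$ and $\max(E)=g$. The set $E$ is $\Omega$-closed because $\Lambda$ is closed under addition. Hence $B=E-\min(E)$ belongs to $C(\Omega,\omega+1)$, and $\Lambda=\Lambda(\Omega,B)$.

The pair is unique: the even elements of $\Lambda(\Omega,B)$ determine $\Omega$, the odd ones in $[1,2g+1]$ determine $B$ up to translation, and $\min(B)=0$.

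\item
Count the pairs $(\Omega,B)$.\qedhere
\end{enumerate}
\end{proof}

\section{Semigroups with many intervals of gaps}

An {\em interval of gaps} is a maximal set of consecutive gaps. We finish with the second result of \cite{Bras}, by which Theorem~\ref{theorem:structure} also lists the semigroups with many such intervals.

\begin{theorem}[Bras-Amor\'os]
Let $g,n\in\N$ satisfy $\lfloor\frac n2\rfloor\geq\frac{g+2}{3}$. A numerical semigroup of genus $g$ has exactly $n$ intervals of gaps if and only if its ordinarization number is $\lfloor\frac n2\rfloor$ and $n\equiv g\pmod 2$.
\end{theorem}

\begin{proof}
Suppose that the semigroup has ordinarization number $r$ and $k$ intervals of gaps. Each interval starts either right after one of the $r+1$ non-gaps in $[0,g]$ or at one of the $r$ gaps larger than $g$. So $k\leq2r+1$, and each side of the claimed equivalence implies $r\geq\lfloor\frac n2\rfloor\geq\frac{g+2}{3}$. We may therefore assume this inequality. By Corollary~\ref{cor:even} and Theorem~\ref{theorem:structure}, the semigroup then satisfies \eqref{eq:even} and \eqref{eq:odd} with $\omega=\lfloor\frac g2\rfloor-r$.

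Thus both neighbors of each of the $\omega$ even gaps are gaps. Every pair of consecutive gaps contains exactly one even gap, so there are $2\omega$ such pairs, and
$$k=g-2\omega=2r+\left(g-2\left\lfloor\frac g2\right\rfloor\right).$$
This equals $n$ exactly when $r=\lfloor\frac n2\rfloor$ and $n\equiv g\pmod2$.
\end{proof}

\end{document}
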